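\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{situation}[subsection]{Situation}
\newtheorem{remark}[subsection]{Remark}

\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Obar}{\overline{\mathcal{O}}_{\prism}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
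\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ol}{\overline}
\newcommand{\wR}{\widetilde{R}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{Finiteness and duality for prismatic crystals via a Poincar\'e lemma for $\delta$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,I)$ be a bounded prism and $X$ a proper smooth $p$-adic formal scheme of relative dimension $n$ over $A/I$. Tian showed that a locally free prismatic crystal on $X$ has perfect cohomology, of tor-amplitude in $[0,2n]$ and compatible with base change, and that reduced crystals satisfy Poincar\'e duality. We give a short proof of these theorems from the basic properties of prisms. It rests on one derivation of the free $\delta$-ring, which is triangular in a monomial basis of a prismatic envelope and so yields an acyclic resolution of length $n$ of the reduced structure sheaf. Divided powers, stratifications and stacks are not used.
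\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

To a bounded prism $(A,I)$ and a smooth $p$-adic formal scheme $X$ over $A/I$, Bhatt and Scholze \cite{BS} attach the prismatic site $(X/A)_{\prism}$, with a structure sheaf $\cO_{\prism}$ and its reduction $\Obar$ modulo $I$. The coefficient objects of this theory are the crystals over these two sheaves of rings. In this article all crystals are locally free of finite rank.

The basic facts about their cohomology are due to Tian \cite{Ti}. Let $n$ be the relative dimension of $X$. The derived direct image of an $\Obar$-crystal on the \'etale site of $X$ is perfect, of tor-amplitude in $[0,n]$ (Theorem~\ref{T:local}). If $X$ is proper, the cohomology of an $\cO_{\prism}$-crystal is perfect over $A$, of tor-amplitude in $[0,2n]$, and it commutes with every base change of bounded prisms (Theorem~\ref{T:global}). Finally, $\Obar$-crystals satisfy Poincar\'e duality (Theorem~\ref{T:duality}). Our purpose is to give a simpler proof of these three theorems, in the same generality.

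The proofs known to us over a general prism all begin by classifying $\Obar$-crystals locally as Higgs modules. Tian describes crystals by stratifications, and shows by reduction to a crystalline prism that the reduced envelope of the diagonal is a divided power algebra. He then compares the \v{C}ech--Alexander complex with the Higgs complex through a double complex modelled on \cite{BdJ}. Qu and Yu \cite{QY} extend this method beyond the smooth case. Bhatt and Lurie \cite[Prop.~5.12, Cor.~6.6]{BL} show instead, by derived deformation theory, that the Hodge--Tate stack is a gerbe. They conclude by Cartier duality and a comparison of the stack with the site. This route is followed by Guo and Reinecke \cite{GR}, who also treat crystals in perfect complexes, and it is surveyed in \cite[\S3]{Bh}.

We bypass the classification. The free $\delta$-ring on a variable $x$ has a derivation $\partial$ with
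\[
\partial x=1,\qquad \partial(\delta f)=-f^{p-1}\partial f\quad\text{for all }f .
\]
Suppose that $I=(d)$, and let $t$ be a constant. The rule shows at once that $\partial$ sends every $\delta^k(t+dx)$ to a multiple of $d$. Hence $\partial$ acts on the reduction modulo $d$ of the $\delta$-ring defined by the equation $\delta(t+dx)=0$. On that reduction it is triangular modulo $p$ in a monomial basis, and this gives a Poincar\'e lemma. Now the product of any prism with a coordinate lift of $X$ is defined by $n$ equations of this form. We thus obtain, locally on $X$, a resolution of $\Obar$ by a differential graded algebra $\cK$ in degrees $[0,n]$. For a crystal $\cE$, the terms of $\cE\otimes\cK$ are acyclic and push forward to vector bundles. Finiteness, base change and duality are read off from this complex.

From prismatic theory we use only the four foundational facts listed in \ref{S:facts}. The envelopes that we need are constructed by hand, so the general theorem on prismatic envelopes \cite[Prop.~3.13]{BS} is not required. No comparison theorem enters the proofs. The Hodge--Tate isomorphism appears only in the statement of duality, where it identifies the target of the pairing with $\Omega^n_X$.

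Several ingredients have precedents. Resolving the structure sheaf by a linearized de Rham complex is the method of Grothendieck and Berthelot in crystalline cohomology \cite[\S6]{BO}. It was carried to the prismatic site by Ogus \cite{Og} over crystalline prisms and by Tsuji \cite{Ts} over the $q$-crystalline prism; see \cite[\S4.1]{Liu} for a version on the Hodge--Tate stack. These works are the closest to ours. Explicit presentations and monomial bases of envelopes, as in Lemmas~\ref{L:monic} and~\ref{L:basis}, occur in \cite[\S5]{GLQ}, \cite[\S2.3]{Og}, \cite[\S2]{Ts} and \cite[\S3.2]{AKN}. For $I=(p)$, the derivation $\partial$ is essentially the connection $\nabla$ of \cite[\S0.3, \S3]{Og}, which is related there to the action of the kernel of Frobenius on Witt vectors, studied by Drinfeld and Bhatt--Lurie. The use of a coordinate lift, and the passage from local to global statements, follow \cite{Ti}. What we add is the observation that the displayed rule defines $\partial$ over every oriented bounded prism, makes it functorial, and gives the Poincar\'e lemma without identifying the ring on which $\partial$ acts.

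Section~\ref{S:algebra} contains the algebra, including the Poincar\'e lemma. In Section~\ref{S:statements} we state the finiteness theorems and derive the global one from the local one. The resolution is built in Section~\ref{S:resolution}, which ends with the proof of the local theorem. Section~\ref{S:duality} treats duality. The equivalence between crystals and Higgs modules is neither used nor reproved.

\subsection{Notation}
We fix a prime $p$ and a bounded prism $(A,I)$, and put $J=(p,I)$. For an $A$-module $M$ we write $\ol M=M/IM$. In a $\delta$-ring, $\phi(f)=f^p+p\delta(f)$ commutes with $\delta$, and
\begin{equation}\label{E:delta}
\begin{aligned}
\delta(f+g)&=\delta(f)+\delta(g)-\sum_{i=1}^{p-1}\tfrac1p\tbinom pi f^ig^{p-i},\\
\delta(fg)&=\phi(f)\delta(g)+\delta(f)g^p=f^p\delta(g)+g^p\delta(f)+p\delta(f)\delta(g).
\end{aligned}
\end{equation}

\subsection{Koszul complexes}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\ZZ^n$. For commuting endomorphisms $\theta_1,\dots,\theta_n$ of a module or a sheaf $M$, we denote by $\Kos(M;\theta)$ the complex $M\otimes\bigwedge^\bullet\ZZ^n$, in degrees $[0,n]$, with differential
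\[
m\otimes\alpha\mapsto\sum_i\theta_i(m)\otimes(\epsilon_i\wedge\alpha).
\]
If $M$ is a commutative ring and the $\theta_i$ are derivations, this is a differential graded algebra.

\section{Algebraic preliminaries}\label{S:algebra}

\subsection{Facts on prisms}\label{S:facts}
Let $B$ be a bounded prism over $(A,I)$. We use the following results of \cite{BS}.
\begin{enumerate}
\item[(P1)] The ideal of $B$ is $IB\cong I\otimes_AB$. If $d$ generates it, then $d$ is a nonzerodivisor and $\delta(d)$ is a unit \cite[3.5, 2.25]{BS}.
\item[(P2)] The rings $B$ and $\ol B$ are $J$-adically complete. The derived and the classical $J$-completion of a flat $B$-module agree. If such a completion $C$ is a $\delta$-$B$-algebra, then $(C,IC)$ is a bounded prism \cite[3.7]{BS}.
\item[(P3)] On a $\delta$-$A$-algebra, $\delta$ is $J$-adically continuous. It extends uniquely to the $J$-adic completion, and to the derived $J$-completion of any \'etale algebra \cite[2.17, 2.18]{BS}.
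\item[(P4)] For the flat topology on bounded prisms, $B\mapsto B$ and $B\mapsto\ol B$ are sheaves with no higher cohomology on any object \cite[3.12]{BS}.
\end{enumerate}
We also use the nilpotent form of Nakayama's lemma: a family in a free module, of any rank, is a basis as soon as it is one modulo a nilpotent ideal.

\subsection{The equation $\delta(t+dx)=0$}
Up to Proposition~\ref{P:envelope}, $B$ is a bounded prism over $(A,I)$ with $IB=(d)$. Let $P=B[x_0,x_1,\dots]$, with $\delta(x_k)=x_{k+1}$, be the free $\delta$-$B$-algebra on $x_0$. Put $P_k=B[x_0,\dots,x_{k-1}]$, so that $P_0=B$. For $t\in B$ we set
\[
y_k=\delta^k(t+dx_0),\qquad Q=Q_t=P/(y_1,y_2,\dots).
\]
Thus $Q$ is the universal $\delta$-$B$-algebra with an element $x_0$ such that $\delta(t+dx_0)=0$. For an integer $m=\sum a_kp^k\geqslant0$ with digits $0\leqslant a_k<p$, put $e_m=\prod_k x_k^{a_k}$.

\begin{lemma}\label{L:monic}
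Modulo $J$, the element $y_{k+1}$ is a polynomial of degree $p$ in $x_k$ over $P_k/JP_k$, whose leading coefficient is a unit of $B/JB$.
\end{lemma}

\begin{proof}
For every $h\in P_k$ we have $\delta(h)\in P_k+P_kx_k+pP_{k+1}$. Indeed, this holds for elements of $B$ and for $x_0,\dots,x_{k-1}$, and it is stable under sums and products by \eqref{E:delta}.

Put $d_k=\phi^k(d)\in JB$. Suppose that $y_k=d_kx_k+h_k$ with $h_k\in P_k$, as is the case for $k=0$. Then
\[
y_{k+1}=d_{k+1}x_{k+1}+\delta(d_k)x_k^p+\delta(h_k)-\sum_{i=1}^{p-1}\tfrac1p\tbinom pi(d_kx_k)^ih_k^{p-i}.
\]
So $y_{k+1}$ has the same form, and the formula holds for all $k$. Modulo $J$, the first term vanishes and the terms after the second have degree less than $p$ in $x_k$. Finally, $\delta(d_k)=\phi^k(\delta(d))$ is a unit.
\end{proof}

\begin{lemma}\label{L:basis}
For every $N\geqslant1$, the $e_m$ form a basis of $Q/J^NQ$ over $B/J^NB$. The image of $P_k$ in $Q/JQ$ is spanned by the $e_m$ with $m<p^k$.
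\end{lemma}

\begin{proof}
By Lemma~\ref{L:monic} and Euclidean division, $P_{k+1}/JP_{k+1}$ is free over $P_k/JP_k$ on the $x_k^ay_{k+1}^b$ with $0\leqslant a<p$ and $b\geqslant0$. Hence $P_k/JP_k$ is free over $B/JB$ on the $e_my_1^{b_1}\cdots y_k^{b_k}$ with $m<p^k$. This proves the second assertion. It also shows that all the finite products $e_my_1^{b_1}y_2^{b_2}\cdots$ form a basis of $P/JP$, hence of the free module $P/J^NP$. Those with some $b_i\neq0$ span the ideal $(y_1,y_2,\dots)$, and the first assertion follows.
\end{proof}

\subsection{Admissible derivations}
Let $C$ be a $\delta$-$B$-algebra. We call a $B$-linear derivation $\partial$ from $C$ to a $C$-module \emph{admissible} if
\begin{equation}\label{E:adm}
\partial(\delta f)=-f^{p-1}\partial f
\end{equation}
for all $f\in C$. It is enough to check this on generators of the $B$-algebra $C$. Indeed, it holds on $B$. If it holds for $f$ and $g$, then $\partial\phi(f)=0$, and \eqref{E:delta} gives
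\begin{align*}
\partial\delta(f+g)&=\partial\delta f+\partial\delta g+f^{p-1}\partial f+g^{p-1}\partial g-(f+g)^{p-1}\partial(f+g)=-(f+g)^{p-1}\partial(f+g),\\
\partial\delta(fg)&=-\phi(f)g^{p-1}\partial g-f^{p-1}g^p\partial f+p\delta(f)g^{p-1}\partial g=-(fg)^{p-1}\partial(fg).
\end{align*}
Therefore the $B$-linear derivation $\partial\colon P\to P$ defined by
\[
\partial x_0=1,\qquad \partial x_k=(-1)^k(x_0\cdots x_{k-1})^{p-1}=(-1)^ke_{p^k-1}
\]
is admissible. Since $\partial y_0=d$ and $\partial y_{k+1}=-y_k^{p-1}\partial y_k$, every $\partial y_k$ lies in $dP$. So $\partial$ induces a $\ol B$-linear derivation of $\ol Q=Q/dQ$.

\begin{lemma}[Poincar\'e lemma]\label{L:poincare}
For every $N\geqslant1$, the sequence of $\ol B/p^N$-modules
\[
0\to\ol B/p^N\to\ol Q/p^N\xrightarrow{\ \partial\ }\ol Q/p^N\to0
\]
is split exact.
\end{lemma}

\begin{proof}
The $e_m$ form a basis of $\ol Q/p^N$, and $e_0=1$. So it suffices to show that the $\partial e_m$ with $m\geqslant1$ also form a basis, and for this we may take $N=1$. Let $F_m\subset Q/JQ$ be the span of the $e_j$ with $j<m$. We show by induction on $m\geqslant1$ that
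\[
\partial e_m\in\mathbb F_p^\times\, e_{m-1}+F_{m-1},
\]
which is enough. Write $m=ap^k+r$ with $0<a<p$ and $0\leqslant r<p^k$. Then $e_m=x_k^ae_r$, and
\[
\partial e_m=x_k^a\,\partial e_r+(-1)^ka\,x_k^{a-1}e_{p^k-1}e_r .
\]
If $r=0$, this equals $(-1)^ka\,e_{m-1}$. If $r>0$, the first term lies in $\mathbb F_p^\times e_{m-1}+F_{m-1}$ by induction. The product $e_{p^k-1}e_r$ comes from $P_k$, so it lies in $F_{p^k}$ by Lemma~\ref{L:basis}. Hence the second term lies in $x_k^{a-1}F_{p^k}\subset F_{ap^k}\subset F_{m-1}$.
\end{proof}

Now let $t=(t_1,\dots,t_n)\in B^n$. Let $D=D_{B,t}$ be the $J$-adic completion of the $\delta$-$B$-algebra $Q_{t_1}\otimes_B\dots\otimes_BQ_{t_n}$, and let $z_i\in D$ be the element $x_0$ of the $i$-th factor.

\begin{proposition}\label{P:envelope}\leavevmode
\begin{enumerate}
\item $(D,ID)$ is a bounded prism. For a bounded prism $C$ over $B$, the assignment $g\mapsto(g(t_i+dz_i))_i$ is a bijection from the $\delta$-$B$-algebra maps $g\colon D\to C$ to the tuples $\tau\in C^n$ with $\delta(\tau_i)=0$ and $\tau_i\equiv t_i\bmod IC$.
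\item An admissible derivation from $D$ to a $J$-adically separated module is determined by its values on $z_1,\dots,z_n$.
\item There are admissible derivations $\partial_i\colon D\to\ol D$ with $\partial_iz_i=1$ and $\partial_iz_j=0$ for $j\neq i$. They induce commuting derivations of $\ol D$, and $\ol B\to\Kos(\ol D;\partial)$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{L:basis}, $D$ is the completion of a free $B$-module, so it is a bounded prism by (P2) and (P3). As $C$ is complete, a map $g$ amounts to elements $c_i=g(z_i)$ with $\delta(t_i+dc_i)=0$. As $d$ is a nonzerodivisor in $C$, giving $c_i$ is the same as giving $\tau_i=t_i+dc_i$.

(2) By \eqref{E:adm}, the values on the $z_i$ determine those on all $\delta^k(z_i)$. These elements generate the $B$-algebra $D/J^ND$ for every $N$.

(3) By (P2), $\ol D$ is the inverse limit of the rings $\ol D/p^N=\bigotimes_i\ol Q_{t_i}/p^N$. Let $\partial_i$ act as $\partial$ on the $i$-th factor. These derivations commute. They satisfy \eqref{E:adm} on the $\delta^k(z_j)$, hence on the subalgebra these generate, hence on $D$ by continuity. The complex $\Kos(\ol D/p^N;\partial)$ is the tensor product of the $n$ complexes $\ol Q_{t_i}/p^N\to\ol Q_{t_i}/p^N$, so it is a resolution of $\ol B/p^N$ by Lemma~\ref{L:poincare}. The transition maps in $N$ are surjective, so exactness passes to the limit.
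\end{proof}

We end this section with a standard lemma. For derived completeness, see \cite[Tag 091N]{St}.

\begin{lemma}\label{L:perfect}
Let $\Lambda$ be a ring, complete for a finitely generated ideal $\fa$. Let $K\in D(\Lambda)$ be derived $\fa$-complete, and put $K_0=K\otimes^L_\Lambda\Lambda/\fa$. If $K_0=0$, then $K=0$. If $K_0$ is perfect of tor-amplitude in $[a,b]$, then so is $K$.
\end{lemma}

\begin{proof}
We first show that $K_0\in D^{\leqslant b}$ implies $K\in D^{\leqslant b}$; the first assertion follows from this. The homological Koszul complex on generators $f_1,\dots,f_r$ of $\fa$ has homology killed by $\fa$, so its tensor product with $K$ lies in $D^{\leqslant b}$. We remove the $f_i$ one at a time. If $K'$ is derived complete and the cone of $f_i$ on $K'$ lies in $D^{\leqslant b}$, then for $q>b$ multiplication by $f_i$ is surjective on the derived complete module $H^q(K')$, which is therefore zero.

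Now represent $K_0$ by a complex $E_0^\bullet$ of finite projective modules in degrees $[a,b]$, and lift $E_0^b$ to a finite projective $\Lambda$-module $E$. Since $K\in D^{\leqslant b}$, the map $H^b(K)\to H^b(K_0)$ is surjective. So $E_0^b[-b]\to K_0$ lifts to a map $E[-b]\to K$. Its cone is derived complete and reduces to $E_0^a\to\dots\to E_0^{b-1}$. We conclude by induction on the number of terms.
\end{proof}

\section{Crystals and the finiteness theorems}\label{S:statements}

\subsection{The site}
Let $X$ be a smooth $p$-adic formal scheme over $\ol A$ of relative dimension $n$. In particular $X$ is $p$-completely flat: for each affine open $\Spf(R)$, the complex $R\otimes^L_{\ol A}\ol A/p$ is a flat $\ol A/p$-module in degree $0$.

An object of $(X/A)_{\prism}$ is a bounded prism $B$ over $(A,I)$ with an $\ol A$-morphism $\Spf(\ol B)\to X$, and the covers are given by the $J$-completely faithfully flat maps \cite[Def.~4.1]{BS}. We denote an object by its ring $B$. We always write maps of objects $B\to C$ in the direction of the rings, which is opposite to that of the site. One has $\cO_{\prism}(B)=B$ and $\Obar(B)=\ol B$.

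Let $\nu$ be the projection from the prismatic topos to the small \'etale topos of $X$ \cite[Constr.~4.4]{BS}. For an abelian sheaf $\mathcal G$, the sheaf $R^q\nu_*\mathcal G$ is associated with $V\mapsto H^q((V/A)_{\prism},\mathcal G)$. The structure morphisms make $\nu_*\Obar$ an $\cO_X$-algebra. We abbreviate $R\Gamma((X/A)_{\prism},-)$ to $R\Gamma(X/A,-)$.

\begin{definition}
An \emph{$\cO_{\prism}$-crystal} is a presheaf $\cF$ of $\cO_{\prism}$-modules such that each $\cF(B)$ is finite projective over $B$, and $\cF(B)\otimes_BC\to\cF(C)$ is bijective for each map of objects $B\to C$. One defines \emph{$\Obar$-crystals} in the same way, with $\ol B$ and $\ol C$ in place of $B$ and $C$.
\end{definition}

These are the crystals called locally free of finite rank in \cite{Ti}. Over any object, a crystal $\cF$ of either kind is a direct summand of a finite free module. By (P4) it is therefore a sheaf, and
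\begin{equation}\label{E:vanishing}
H^q(B,\cF)=0\qquad\text{for all objects $B$ and all $q>0$.}
\end{equation}
It follows that $R\Gamma(X/A,\cF)$ is derived $J$-complete. Indeed, for $f\in J$ the derived limit of $\cdots\xrightarrow{f}\cF\xrightarrow{f}\cF$ has no cohomology on any object, so it vanishes, and $R\Gamma$ commutes with derived limits.

\subsection{Base change}\label{S:basechange}
Let $(A,I)\to(A',I')$ be any map of bounded prisms. Let $f\colon X'\to X$ be the base change of $X$ to $\ol{A'}$, and let $\nu'$ be the projection for $X'/A'$. Each object of $(X'/A')_{\prism}$ is also an object of $(X/A)_{\prism}$. The pullback $\cF'$ of a crystal $\cF$ is its restriction along this functor.

The next two statements are Theorems 2.8 and 2.9 of \cite{Ti}.

\begin{theorem}\label{T:local}
Let $\cE$ be an $\Obar$-crystal on $(X/A)_{\prism}$.
\begin{enumerate}
\item Zariski locally on $X$, the complex $R\nu_*\cE$ is represented by a complex of vector bundles in degrees $[0,n]$. In particular it is perfect, of tor-amplitude in $[0,n]$.
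\item In the setting of \ref{S:basechange}, the base change map $Lf^*R\nu_*\cE\to R\nu'_*\cE'$ is an isomorphism.
\end{enumerate}
\end{theorem}

This is proved in \ref{S:end}. We first derive the global theorem from it.

\begin{theorem}\label{T:global}
Suppose that $X$ is proper, and let $\cF$ be an $\cO_{\prism}$-crystal on $(X/A)_{\prism}$. Then $R\Gamma(X/A,\cF)$ is perfect over $A$, of tor-amplitude in $[0,2n]$. For every map of bounded prisms $(A,I)\to(A',I')$, the map
\[
R\Gamma(X/A,\cF)\otimes^L_AA'\to R\Gamma(X'/A',\cF')
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Let $\cE$ be an $\Obar$-crystal and $G=R\nu_*\cE$. For an $A/J$-algebra $\Lambda$, let $G_\Lambda$ be the derived pullback of $G$ to the scheme $X_\Lambda$. We claim that the natural map
\begin{equation}\label{E:fibre}
R\Gamma(X/A,\cE)\otimes^L_{\ol A}\Lambda=R\Gamma(X,G)\otimes^L_{\ol A}\Lambda\longrightarrow R\Gamma(X_\Lambda,G_\Lambda)
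\end{equation}
is an isomorphism. By Mayer--Vietoris and Theorem~\ref{T:local}(1), it suffices to check this for a vector bundle on an affine open $\Spf(R)$. There it follows from $R\otimes^L_{\ol A}\Lambda=R\otimes_{\ol A}\Lambda$.

Direct image along a proper flat morphism of finite presentation preserves perfect complexes \cite[Tag 0B91]{St}, so the complex \eqref{E:fibre} is perfect over $\Lambda$. If $\Lambda$ is a field, its cohomology lies in degrees $[0,2n]$, because that of $G_\Lambda$ lies in degrees $[0,n]$ and $\dim X_\Lambda\leqslant n$. The tor-amplitude of a perfect complex can be tested on residue fields. Hence \eqref{E:fibre} has tor-amplitude in $[0,2n]$ for $\Lambda=A/J$.

Now take $\cE=\cF/I\cF$. By (P1), the sequence $0\to I\otimes_A\cF\to\cF\to\cE\to0$ is exact. Since $I$ is an invertible $A$-module, this gives
\[
R\Gamma(X/A,\cF)\otimes^L_A\ol A=R\Gamma(X/A,\cE).
\]
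The first assertion then follows from Lemma~\ref{L:perfect}. The base change map is thus a map of perfect complexes over $A'$, and by the same lemma it may be tested after tensoring with $\Lambda=A'/JA'$. By \eqref{E:fibre}, applied to $X$ and to $X'$, it becomes the map induced on the cohomology of $X_\Lambda=X'_\Lambda$ by the isomorphism of Theorem~\ref{T:local}(2).
\end{proof}

\begin{remark}
As in \cite{Ti}, the relative version is a formal consequence. For a proper smooth morphism $Y\to Z$ of $p$-adic formal schemes over $\ol A$, the derived direct image of a crystal $\cF$ takes the value $R\Gamma(Y_{\ol B}/B,\cF)$ on an object $B$ of $(Z/A)_{\prism}$. By Theorem~\ref{T:global}, these values form a crystal in perfect complexes.
\end{remark}

\section{A local resolution of prismatic crystals}\label{S:resolution}

\begin{situation}\label{S:small}
Assume that $X=\Spf(R)$ is \'etale over $\Spf(\ol A\langle T_1,\dots,T_n\rangle)$, and that we are given $d\in I$ which generates the invertible $R$-module $I\otimes_AR$. Every smooth $X$ is covered by open subsets of this kind. For any object $B$ of $(X/A)_{\prism}$, the element $d$ generates $I\otimes_A\ol B$, so $IB=(d)$ by Nakayama's lemma.

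Lift the \'etale $(A/J)[T_1,\dots,T_n]$-algebra $R/p$ to an \'etale algebra $S$ over $A[T]=A[T_1,\dots,T_n]$ \cite[Tag 04D1]{St}. Let $\wR$ be the $J$-adic completion of $S$. By (P2) and (P3), $\wR$ is a bounded prism over $A$ with $\delta(T_i)=0$. Uniqueness of \'etale lifts modulo each $p^N$ gives $\wR/I\wR=R$. So $\wR$ is an object of $(X/A)_{\prism}$.
\end{situation}

\begin{lemma}\label{L:lift}
For any object $C$, the assignment $g\mapsto(g(T_i))_i$ is a bijection from the maps of objects $g\colon\wR\to C$ to the tuples $\tau\in C^n$ such that $\delta(\tau_i)=0$ and $\tau_i$ lifts the image of $T_i$ in $\ol C$.
\end{lemma}

\begin{proof}
Such a tuple defines a $\delta$-map $A[T]\to C$. As $S$ is \'etale and $C$, $\ol C$ are complete, the $A[T]$-algebra maps from $S$ to $C$, to $\ol C$ and to $C/JC$ are in bijection. So $R\to\ol C$ lifts uniquely to an $A[T]$-algebra map $g\colon\wR\to C$.

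It remains to see that $g$ commutes with $\delta$. The two ring maps $S\to W_2(C/J^NC)$ given by $s\mapsto(gs,g\delta s)$ and $s\mapsto(gs,\delta gs)$ agree on $A[T]$. They also agree modulo the nilpotent kernel of $W_2(C/J^NC)\to C/J^NC$. As $S$ is \'etale, they are equal. Thus $g\delta=\delta g$ on the image of $S$, and on $\wR$ by continuity.
\end{proof}

\subsection{The sheaf $\cL$}
Let $B$ be an object, and choose lifts $t_i\in B$ of the images of the $T_i$ in $\ol B$. We view $D_{B,t}$ as an object through $B\to D_{B,t}$. By Proposition~\ref{P:envelope}(1) and Lemma~\ref{L:lift}, a map of objects $D_{B,t}\to C$ is the same as a pair of maps $B\to C$ and $\wR\to C$. In other words, $D_{B,t}$ is the product of $B$ and $\wR$ in the site, and the second projection is given by
\begin{equation}\label{E:proj}
\wR\to D_{B,t},\qquad T_i\mapsto t_i+dz_i .
\end{equation}
Let $j$ be the localization morphism of the prismatic topos at the object $\wR$. Then
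\[
\cL=j_*j^{-1}\Obar
\]
is a sheaf of $\Obar$-algebras with $\cL(B)=\ol D_{B,t}$.

\begin{lemma}\label{L:natural}
The derivations $\partial_i$ of $\ol D_{B,t}$ do not depend on $t$, and they define $\Obar$-linear derivations of the sheaf $\cL$.
\end{lemma}

\begin{proof}
Let $B\to B'$ be a map of objects, possibly the identity, and choose $t$ and $t'$ arbitrarily. Let $g\colon D_{B,t}\to D_{B',t'}$ be the induced map on products. Write $t'_i=g(t_i)+db_i$ with $b_i\in B'$. By \eqref{E:proj} we have $g(t_i+dz_i)=t'_i+dz'_i$, hence $g(z_i)=z'_i+b_i$. Since $g$ is a $\delta$-map, $\partial'_i\circ g$ and $\ol g\circ\partial_i$ are both admissible derivations $D_{B,t}\to\ol D_{B',t'}$. They agree on $z_1,\dots,z_n$, so they are equal by Proposition~\ref{P:envelope}(2).
\end{proof}

We can therefore form the sheaf of differential graded $\Obar$-algebras
\[
\cK=\Kos(\cL;\partial).
\]
Let $\cE$ be an $\Obar$-crystal. Each $\cE(B)$ is flat over $\ol B$, so Proposition~\ref{P:envelope}(3) shows that $\cE\to\cE\otimes\cK$ is a resolution. Here and below, tensor products of $\Obar$-modules are taken over $\Obar$. Put $M=\cE(\wR)$, a finite projective $R$-module.

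\begin{lemma}\label{L:acyclic}\leavevmode
\begin{enumerate}
\item The maps \eqref{E:proj} induce an $R$-linear isomorphism $M\cong R\Gamma(X/A,\cE\otimes\cL)$.
\item Let $(A,I)\to(A',I')$ be a map of bounded prisms, and let $X'=\Spf(R')$ be \'etale over the base change of $X$ to $\ol{A'}$. Equip $X'$ with the images of $d$ and the $T_i$, and denote the resulting objects by $\wR'$, $\cL'$, $\cK'$, $\cE'$ and $M'$. Then $\cK'$ is the restriction of $\cK$. Under (1), restriction of global sections of $\cE\otimes\cL$ induces an isomorphism $M\otimes_RR'\cong M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The crystal property gives $\cE(B)\otimes_{\ol B}\cL(B)=\cE(D_{B,t})$, that is, $\cE\otimes\cL=j_*j^{-1}\cE$. For $q>0$, the sheaf $R^qj_*j^{-1}\cE$ is associated with $B\mapsto H^q(D_{B,t},\cE)$, so it vanishes by \eqref{E:vanishing}. Hence
\[
R\Gamma(X/A,\cE\otimes\cL)=R\Gamma(\wR,\cE)=M,
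\]
again by \eqref{E:vanishing}. This is $R$-linear because \eqref{E:proj} is a map of objects, and so reduces modulo $I$ to a map of $R$-algebras.

(2) For an object $B$ of $(X'/A')_{\prism}$, the ring $D_{B,t}$ and its derivations depend only on $(B,d,t)$. This proves the first assertion. By Lemma~\ref{L:lift}, there is a unique map $\wR\to\wR'$ of objects of $(X/A)_{\prism}$ that preserves the $T_i$, and \eqref{E:proj} is its composite with $\wR'\to D_{B,t}$. So restriction of global sections is the transition map $\cE(\wR)\to\cE(\wR')$, and the crystal property concludes the proof.
\end{proof}

By Lemma~\ref{L:acyclic}(1), the endomorphisms $1\otimes\partial_i$ of $\cE\otimes\cL$ induce commuting $R$-linear endomorphisms $\theta_i$ of $M$.

\begin{theorem}\label{T:koszul}
In Situation~\ref{S:small}, the terms of the resolution $\cE\otimes\cK$ of $\cE$ are acyclic for $\nu_*$, and
\[
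R\nu_*\cE\cong\nu_*(\cE\otimes\cK)=\Kos(M;\theta)\otimes_R\cO_X .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:acyclic} with $A'=A$ to all affine $X'$ \'etale over $X$. It gives $R^q\nu_*(\cE\otimes\cL)=0$ for $q>0$, and $\nu_*(\cE\otimes\cL)=M\otimes_R\cO_X$. Each term of $\cE\otimes\cK$ is a finite sum of copies of $\cE\otimes\cL$. The differentials of $\nu_*(\cE\otimes\cK)$ are $\cO_X$-linear, so they are determined by their effect on global sections.
\end{proof}

\subsection{Proof of Theorem~\ref{T:local}}\label{S:end}
Both assertions are Zariski local on $X$, so we may work in Situation~\ref{S:small}. Then (1) is contained in Theorem~\ref{T:koszul}. For (2), the acyclic resolution $\cE\otimes\cK$ restricts to the acyclic resolution $\cE'\otimes\cK'$. So the base change map is represented by
\[
f^*\nu_*(\cE\otimes\cK)\to\nu'_*(\cE'\otimes\cK'),
\]
which is an isomorphism in each degree by Lemma~\ref{L:acyclic}(2). \qed

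\section{Poincar\'e duality}\label{S:duality}

We return to an arbitrary smooth $X$ of relative dimension $n$ over $\ol A$.

\subsection{The pairings}
Let $\cE$ be an $\Obar$-crystal with dual $\cE^\vee$, and write $\cE\{n\}=\cE\otimes_{\ol A}(I/I^2)^{\otimes n}$. By Theorem~\ref{T:local}, $R\nu_*\Obar$ has no cohomology above degree $n$. Cup product and evaluation therefore give a pairing
\begin{equation}\label{E:pair}
R\nu_*(\cE^\vee\{n\})\otimes^L_{\cO_X}R\nu_*\cE\to R\nu_*(\Obar\{n\})\to R^n\nu_*(\Obar\{n\})[-n]\cong\Omega^n_X[-n].
\end{equation}
As in \cite{Ti}, the last identification is the Hodge--Tate isomorphism \cite[Thm.~4.11]{BS}. We use only that it is an isomorphism of $\cO_X$-modules.

If $X$ is proper, the Grothendieck--Serre traces of its reductions modulo $p^N$ give, in the limit, a trace map $R\Gamma(X,\Omega^n_X)\to\ol A[-n]$. Together with \eqref{E:pair}, it yields a pairing
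\begin{equation}\label{E:globalpair}
R\Gamma(X/A,\cE^\vee\{n\})\otimes^L_{\ol A}R\Gamma(X/A,\cE)\to\ol A[-2n].
\end{equation}
The following statement is Theorem 5.3 of \cite{Ti}.

\begin{theorem}\label{T:duality}\leavevmode
\begin{enumerate}
\item The pairing \eqref{E:pair} is perfect, that is,
\[
R\nu_*(\cE^\vee\{n\})\xrightarrow{\sim}R\mathcal{H}om_{\cO_X}(R\nu_*\cE,\Omega^n_X)[-n].
\]
\item If $X$ is proper, then \eqref{E:globalpair} is a perfect pairing of perfect complexes over $\ol A$, that is,
\[
R\Gamma(X/A,\cE^\vee\{n\})\xrightarrow{\sim}R\Hom_{\ol A}(R\Gamma(X/A,\cE),\ol A)[-2n].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may work in Situation~\ref{S:small}, where $d$ trivializes the twist $\{n\}$. For the crystal $\Obar$, the operators $\theta_i$ on $R$ are $R$-linear and kill $1$, so they vanish. Thus $\nu_*\cK=\cO_X\otimes\bigwedge^\bullet\ZZ^n$ has zero differential, and $R^n\nu_*\Obar$ is its top term.

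Multiplication in $\cK$ gives a map of complexes
\[
(\cE^\vee\otimes\cK)\otimes(\cE\otimes\cK)\to\cK
\]
which extends the evaluation $\cE^\vee\otimes\cE\to\Obar$. By Theorem~\ref{T:koszul}, the three resolutions are acyclic for $\nu_*$ and their direct images have flat terms. So the cup product is the product induced on these direct images. After projection to the top term of $\nu_*\cK$, it is given in complementary degrees by
\[
\big(M^\vee\otimes{\textstyle\bigwedge^q}\ZZ^n\big)\times\big(M\otimes{\textstyle\bigwedge^{n-q}}\ZZ^n\big)\to R\otimes{\textstyle\bigwedge^n}\ZZ^n,
\qquad(\lambda\otimes\alpha,\,m\otimes\beta)\mapsto\lambda(m)\otimes(\alpha\wedge\beta).
\]
This is a perfect pairing of finite projective $R$-modules. The map in (1) is therefore represented by a map of complexes that is bijective in each degree.

(2) Both complexes are perfect over $\ol A$, by \eqref{E:fibre} and Lemma~\ref{L:perfect} for the pair $(\ol A,(p))$. So it suffices to prove the assertion after tensoring with $\Lambda=\ol A/p$. Put $G=R\nu_*\cE$. By (1) and \eqref{E:fibre}, the pairing becomes
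\[
R\Gamma\big(X_\Lambda,R\mathcal{H}om(G_\Lambda,\Omega^n_{X_\Lambda/\Lambda})\big)[-n]\otimes^L_\Lambda R\Gamma(X_\Lambda,G_\Lambda)\to\Lambda[-2n].
\]
This is the Grothendieck--Serre pairing for the perfect complex $G_\Lambda$ on the proper smooth $\Lambda$-scheme $X_\Lambda$, so it is perfect. Over a noetherian ring this is classical. The general case follows by noetherian approximation, since the trace commutes with base change \cite{Co}.
\end{proof}

\end{document}
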